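\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}
\title[Finiteness of odd superperfect numbers]
{A short proof of the finiteness theorem for odd superperfect numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yamada's effective finiteness theorem for odd solutions of
$\sigma(N)=aM$, $\sigma(M)=bN$. In particular, an odd superperfect number is
effectively bounded in terms of the number of its distinct prime factors.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For a positive integer $N$, we write $\sigma(N)$ for the sum of its divisors,
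$\omega(N)$ for the number of its distinct prime factors and $\omega_1(N)$ for the
number of those which divide it exactly once. We put
$h(N)=\sigma(N)/N=\sum_{d\mid N}1/d$, so that the perfect numbers are the solutions
of $h(N)=2$.

The solutions of $\sigma(\sigma(N))=2N$ are called superperfect. They were introduced
by Suryanarayana \cite{Sur}, who found that the even ones correspond to Mersenne
primes. No odd one is known. Such a number would be a square, by Kanold \cite{Kan},
and would have $\omega(\sigma(N))\geq 2$, by Dandapat, Hunsucker and Pomerance
\cite{DHP}.

Yamada \cite{Ymd} studied the more general system
\begin{equation}\label{sys}
\sigma(N)=aM,\qquad \sigma(M)=bN
\end{equation}
in positive integers. His main theorem bounds its odd solutions $M, N$ effectively in
terms of $a$, $b$, $\omega(M)$ and $\omega_1(N)$.

The purpose of this paper is to give a simpler proof of his results, in the following
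form. Throughout, $k$ is a positive integer, and $C_0(\cdot), C_1(\cdot), \ldots$ are
positive integers which can be computed from the displayed arguments. Unless we say
otherwise, the constants implied by $\ll$ are effective and depend on $k$ alone.

\begin{thm}\label{thA}
If \eqref{sys} holds and $\omega(\sigma(N))\leq k$, then $ab<C_0(k)$.
\end{thm}

\begin{thm}\label{thB}
If \eqref{sys} holds with $M, N$ odd and $\omega(\sigma(N))\leq k$, then $MN<C_1(k)$.
\end{thm}

\begin{rem}
Theorem \ref{thA} is \cite[Theorem 1.1]{Ymd}. If we only assume that
$\omega(M)\leq k$, then $\omega(\sigma(N))\leq k+\omega(a)$ and Theorem \ref{thB} gives
\[
MN<C_1(k+\omega(a)).
\]
This is Yamada's main theorem \cite[Theorem 1.4]{Ymd}, without the condition on
$\omega_1(N)$, which turns out to be redundant. Theorem \ref{thB} also contains his
bound for the least prime factors of $M$ and $N$ \cite[Theorem 1.2]{Ymd}.
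\end{rem}

Let $N$ be odd and superperfect, and put $M=\sigma(N)$. We recall why $M$ is odd. If
$2^s\parallel M$ with $s\geq 1$, then $d=2^{s+1}-1$ divides $\sigma(M)=2N$ and hence
$N$. Moreover $M\neq 2^s$, as $\sigma(M)$ is even. This gives
$2=h(M)h(N)>(d/2^s)(1+1/d)=2$, which is absurd. So Theorem \ref{thB} applies to
$\sigma(N)=M$, $\sigma(M)=2N$. It also applies with $M$ and $N$ interchanged, and
$\omega(\sigma(M))=\omega(N)+1$. Thus we recover \cite[Corollary 1.5]{Ymd}.

\begin{cor}
An odd superperfect number $N$ with
$\min\{\omega(N), \omega(\sigma(N))\}\leq k$ is smaller than $C_1(k+1)$.
\end{cor}

The model for these results is Dickson's theorem \cite{Dic} on odd perfect numbers with
a given number of prime factors, which Pomerance \cite{Pom} made effective. The new
difficulty in \eqref{sys} is that $\omega(N)$ is not assumed to be bounded.

Yamada overcomes it as follows. He controls the large prime factors of $N$ by a gap
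principle for congruences modulo prime powers, and the small ones by two successive
linear forms in logarithms. He then proves two lemmas on rational approximation, each by
induction, and bounds the prime factors of $\sigma(N)$ one at a time by a third
induction, which calls on results about Thue--Mahler equations. We know of no other
proof in the literature.

We keep two of his ideas: the prime factors of $N$ are grouped according to the largest
prime factor of a divisor sum, and Baker's theorem is applied to a multiplicative
relation among $k+1$ divisor sums. Let $P(u)$ be the largest prime factor of $u$. For a
prime $q$, put
\[
S_q=\{p\text{ prime} : p^e\parallel N,\ e\geq 1,\ P(\sigma(p^e))=q\},
\]
and let $S_q(x)$ be the number of elements of $S_q$ not exceeding $x$. These sets, for
$q\mid\sigma(N)$, partition the prime factors of $N$. In Section \ref{dist} we order
$S_q$ by exponent and find that all but $k$ of the exponents are small, after which
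direct counting gives the following result.

\begin{thm}\label{thC}
Let $\omega(\sigma(N))\leq k$. If $S_q(x)>2k$, then both $S_q(x)$ and $\log q$ are
$\ll(\log x)^{C_2(k)}$.
\end{thm}

This takes the place of Yamada's auxiliary Theorem 1.6, and it requires neither the gap
principle for congruences nor the first of his linear forms. Theorem \ref{thA} follows
at once. In Section \ref{prB}, one application of the pigeonhole principle replaces the
three inductions. Apart from textbook facts, we quote only the theorems of Baker and
Zsigmondy, both of which are also used in \cite{Ymd}.

\section{Preliminary lemmas}\label{lemmas}

We need Baker's lower bound for linear forms in logarithms only in the following crude
shape. It is contained in Matveev's estimate \cite[Corollary 2.3]{Mat}; see
\cite[Theorem 9.4]{BMS} for the multiplicative formulation.

\begin{lem}\label{baker}
Let $\alpha_1, \ldots, \alpha_r$ be nonzero elements of a number field
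$K\subset\mathbb{C}$ of degree $d$, with absolute logarithmic heights at most $\log A$.
Let $b_1, \ldots, b_r$ be integers of absolute value at most $B$. If $A\geq 3$,
$B\geq 2$ and $\gamma=\alpha_1^{b_1}\cdots\alpha_r^{b_r}\neq 1$, then
\[
\log\abs{\gamma-1}>-C_3(r, d)(\log A)^r\log B.
\]
\end{lem}

We recall that the height of a positive integer $m$ is $\log m$.

\begin{lem}\label{zsig}
For any integers $m, n\geq 2$, we have $n\leq P((m^n-1)/(m-1))$.
\end{lem}

\begin{proof}
This is clear if $n=2$ or $(m, n)=(2, 6)$. In all other cases, Zsigmondy's theorem
\cite{Zsi} provides a prime modulo which $m$ has order exactly $n$. This prime exceeds
$n$, and it divides $m^n-1$ but not $m-1$.
\end{proof}

The last lemma is classical, and so is the method of proof; see \cite[Chapter 7]{ST},
and \cite{Ymd0} for explicit bounds when $n$ is prime. We include its short deduction
from the two preceding lemmas.

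\begin{lem}\label{smooth}
Let $m\geq 2$ and $n\geq 3$ be integers, $u=(m^n-1)/(m-1)$ and $q=P(u)$. Then
$u<C_4(q)$.
\end{lem}

\begin{proof}
Since $n\leq q$, it is enough to bound $m$ in terms of $n$ and $q$. Let
$\zeta=\exp(2\pi i/n)$ and let $c$ be the class number of $K=\mathbb{Q}(\zeta)$. Let
$\mathfrak{p}_1, \ldots, \mathfrak{p}_r$ be the prime ideals of $K$ dividing $q!$, and
choose generators $\pi_j$ of the ideals $\mathfrak{p}_j^c$. All of these can be computed
from $n$ and $q$.

As $m-\zeta$ divides $u$, we have $(m-\zeta)=\prod_j\mathfrak{p}_j^{b_j}$, and taking
norms gives $0\leq b_j\leq n\log_2(m+1)$. Hence
$(m-\zeta)^c=\varepsilon\prod_j\pi_j^{b_j}$ for a unit $\varepsilon$, and
$\gamma=(m-\zeta)/(m-\bar\zeta)$ satisfies
\[
\gamma^c=(\varepsilon/\bar\varepsilon)\prod_{j=1}^r(\pi_j/\bar\pi_j)^{b_j}.
\]
Since $K$ is abelian, every conjugate of the unit $\varepsilon/\bar\varepsilon$ has
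modulus $1$, so that its height is $0$. Moreover, $\abs{\gamma}=1$ and
$0<\abs{\gamma-1}\leq 2/(m-1)$, because $\zeta$ is not real. For $m>c+1$ this implies
$0<\abs{\gamma^c-1}\leq 2c/(m-1)$. Now Lemma \ref{baker} gives $\log m\ll\log\log m$,
with an effective constant depending on $n$ and $q$, and this bounds $m$.
\end{proof}

\section{The distribution of primes in $S_q$ - proof of Theorem \ref{thC}}\label{dist}

In this section we assume only that $\omega(\sigma(N))\leq k$. For a prime factor $p_i$
of $N$, we define $n_i\geq 2$ and $u_i$ by
\[
p_i^{n_i-1}\parallel N,\qquad u_i=\sigma(p_i^{n_i-1})=\frac{p_i^{n_i}-1}{p_i-1}.
\]
The proof of the following lemma is adapted from the second half of that of
\cite[Lemma 4.1]{Ymd}.

\begin{lem}\label{gap}
If $p_1, \ldots, p_{k+1}\leq x$ are distinct prime factors of $N$, then
\[
\min_i n_i\leq L\log\max_i n_i,\qquad\text{where } L=C_5(k)(\log x)^{2k+3}.
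\]
\end{lem}

\begin{proof}
Put $\nu=\min n_i$ and $n=\max n_i$, and note that $x\geq 3$. The $k+1$ numbers $u_i$
are composed of the at most $k$ primes dividing $\sigma(N)$, with exponents less than
$2n\log x$. By Cramer's rule, there are integers $g_i$, not all zero, such that
\[
\prod_i u_i^{g_i}=1,\qquad \abs{g_i}\leq G=(2kn\log x)^k.
\]
Consequently,
\begin{equation}\label{gamma}
\gamma=\prod_i(1-p_i^{-n_i})^{g_i}=\prod_i(p_i-1)^{g_i}p_i^{-n_ig_i}.
\end{equation}
The largest $p_i$ with $g_i\neq 0$ occurs in the last product with exponent exactly
$-n_ig_i$, so that $\gamma\neq 1$. Changing the signs of all $g_i$ if necessary, we may
assume that $\gamma<1$. The first product in \eqref{gamma} then gives
\[
0<1-\gamma\leq\abs{\log\gamma}\leq 2(k+1)G\,2^{-\nu}.
\]
Applying Lemma \ref{baker} to the second product, with $A=x$ and $B=nG$, we obtain
$\nu\ll(\log x)^{2k+2}\log(nG)\ll(\log x)^{2k+3}\log n$.
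\end{proof}

We can now prove Theorem \ref{thC}. Let $p_1, \ldots, p_t$, where $t\geq 2k+1$, be the
elements of $S_q$ up to $x$, numbered so that $n_1\geq n_2\geq\cdots\geq n_t$. The point
is that $q$ ties the largest exponent to the smaller ones: Lemma \ref{zsig} gives
\[
n_1\leq q\leq u_{2k+1}<x^{n_{2k+1}}.
\]
We apply Lemma \ref{gap} to $p_1, \ldots, p_{k+1}$ and to $p_{k+1}, \ldots, p_{2k+1}$.
Since $\log x\leq L$, we find that
\[
n_{k+1}\leq L\log n_1\leq L^2n_{2k+1}\leq L^3\log n_{k+1}\leq L^3\sqrt{n_{k+1}}.
\]
Hence, for every $i>k$, we have
\[
n_i\leq L^6,\qquad \log q\leq\log u_i\leq L^7.
\]
This is the required bound for $\log q$. Furthermore, each such $u_i$ is composed of the
primes dividing $\sigma(N)$, with exponents at most $2L^7$, and so has at most
$(3L^7)^k$ possible values. The pair $(n_i, u_i)$ determines $p_i$, since
$1+z+\cdots+z^{n_i-1}$ is strictly increasing for $z>0$. Therefore
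$t\leq k+L^6(3L^7)^k$, and Theorem \ref{thC} is proved.

\section{Proof of Theorem \ref{thA}}\label{prA}

By the \emph{components} we mean the prime powers $p^e\parallel N$ together with the
prime powers $p^e\parallel M$, where $e\geq 1$. A prime dividing both numbers gives two
components. By \eqref{sys},
\begin{equation}\label{prod}
ab=\prod h(p^e),\qquad h(p^e)=\frac{p}{p-1}\left(1-\frac{1}{p^{e+1}}\right),
\end{equation}
where the product runs over all components.

At most $k$ of the sets $S_q$ are nonempty, and $\omega(M)\leq k$ because
$M\mid\sigma(N)$. Hence Theorem \ref{thC} shows that, for every $x\geq 1$, there are
$\ll\sqrt{x}$ components with $p\leq x$. Since $0<\log h(p^e)<2/p$, partial summation
over the components gives
\begin{equation}\label{tail}
\sum_{p>y}\log h(p^e)\ll\int_y^\infty\frac{\sqrt{x}}{x^2}\,dx\ll\frac{1}{\sqrt{y}}
\qquad(y\geq 1).
\end{equation}
For $y=1$ this says that $\log(ab)\ll 1$, which is Theorem \ref{thA}.

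\section{Proof of Theorem \ref{thB}}\label{prB}

We first find a long interval which contains neither $p$ nor $p^e$ for any component.
We then show that there is no component beyond it.

Call a component $p^e$ of $N$, with $p\in S_q$, \emph{regular} if $e\geq 2$ and
$S_q(p)>2k$. By Theorem \ref{thC} and Lemma \ref{smooth}, there is a computable
increasing function $F\colon\mathbb{N}\to\mathbb{N}$, depending only on $k$, such that
every regular component satisfies
\begin{equation}\label{link}
q\leq F(p),\qquad p^e\leq F(q).
\end{equation}
We may assume that $F(z)\geq z^{3z}$ for all $z$.

All other components, including those of $M$, are called \emph{irregular}. There are at
most $\omega_1(N)+2k^2+k$ of them. Each prime $p\parallel N$ contributes the even factor
$p+1$ to $\sigma(N)=aM$, and $M$ is odd, so that $2^{\omega_1(N)}\leq a<C_0(k)$. Let $E$
consist of the prime factors of $\sigma(N)$ and of the numbers $p$ and $p^e$ for all
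irregular components. Then $E$ has at most $J=C_6(k)$ elements.

Let $z_0\geq 2$ be an integer, to be chosen in terms of $k$, and put $z_{i+1}=F(z_i)$.
One of the $J+1$ disjoint intervals $(z_{3j}, z_{3j+3}]$, $0\leq j\leq J$, does not meet
$E$. For this $j$, put
\[
x=z_{3j+1},\qquad y=z_{3j+2}\geq x^{3x}.
\]
We claim that no component has $p$ or $p^e$ in $(x, y]$. This is clear for irregular
components. For a regular one, we use \eqref{link} and the fact that $q\in E$. Either
$q\leq z_{3j}$, and then $p^e\leq x$, or $q>z_{3j+3}=F(y)$, and then $p>y$. This proves
the claim. Thus each component is of one of three types:
\[
\text{(I) } p^e\leq x,\qquad \text{(II) } p\leq x \text{ and } p^e>y,\qquad
\text{(III) } p>y.
\]

Taking products over the components of the indicated types, we put
\[
U=\prod_{\mathrm{I}}h(p^e),\qquad V=\prod_{\mathrm{II}}\frac{p}{p-1},\qquad
D=\prod_{\mathrm{I}}p^e\prod_{\mathrm{II}}(p-1).
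\]
Then $DUV$ is an integer. There are at most $x/2$ odd primes up to $x$, and hence at
most $x$ components of types I and II. In particular, $D\leq x^x$. By \eqref{prod} and
\eqref{tail},
\[
\abs{\log\frac{ab}{UV}}\leq\sum_{\mathrm{II}}\frac{2}{p^{e+1}}
+\sum_{\mathrm{III}}\log h(p^e)\ll\frac{x}{y}+\frac{1}{\sqrt{y}}\ll x^{-3x/2}.
\]
Since $ab\ll 1$, it follows that
\[
\abs{DUV-Dab}\leq C_7(k)x^{-x/2},
\]
where $C_7(k)$ does not depend on $z_0$. We choose $z_0=C_7(k)+1$. Then the right side
is less than $1$, while the left side is an integer. Hence $UV=ab$, that is,
\begin{equation}\label{parity}
\prod_{\mathrm{II}}\frac{p}{p-1}=\prod_{\mathrm{II}}h(p^e)\prod_{\mathrm{III}}h(p^e).
\end{equation}

We finish with the parity argument familiar from proofs of Dickson's theorem
\cite{Sha, HB, Pol}, which also appears in \cite[Lemma 6.1]{Ymd}. All our primes $p$ are
odd. In lowest terms, the right side of \eqref{parity} therefore has an odd denominator,
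whereas the left side has an even one unless the product is empty. So there is no
component of type II. Since $h(p^e)>1$, equation \eqref{parity} now shows that there is
none of type III. We conclude that $MN=D\leq x^x$. Here $x\leq z_{3J+1}$, which can be
computed from $k$, and Theorem \ref{thB} is proved.

\section{Concluding remarks}

Our gain is in the proof and not in the size of the bound. The constant $C_1(k)$ comes
from iterating $F$ about $3J$ times, and we do not claim that it improves on the tower
of exponentials indicated at the end of \cite{Ymd}.

The oddness of $M$ and $N$ is not used in Sections \ref{lemmas}--\ref{prA}. One should
not expect to remove it from Theorem \ref{thB}. As Yamada points out, each Mersenne
prime $M=2^n-1$ gives a solution of \eqref{sys} with $N=2^{n-1}$, and here
$\omega(\sigma(N))=1$.

\end{document}
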